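\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dep}{\mathfrak{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\title{Tails of the quadratic matching cost on the flat torus:\\ the Gaussian range and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
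We determine how far into the tails the central limit theorem for the quadratic matching cost extends, and what replaces it. Let $W_n$ be the squared Wasserstein distance between Haar measure on $\T^d$, $d\ge5$, and the empirical measure of $n$ independent uniform points. Let $V_n$ be its variance. For $t\gg\sqrt{V_n}$,
\begin{align*}
-\log\PP(W_n\le\E W_n-t)&\sim\frac{t^2}{2V_n}&&\text{if }t\ll\E W_n,\\
-\log\PP(W_n\ge\E W_n+t)&\sim\max_{0\le\lambda\le2\pi^2n}\Bigl\{\lambda t-\frac{\lambda^2V_n}2\Bigr\}&&\text{if }t\ll1.
\end{align*}
The upper tail thus turns from Gaussian to exponential at an explicit threshold, of order $n^{1/2-2/d}$ standard deviations. We also prove a Bernstein inequality with the correct variance order, and we find both tails in dimensions three and four.

The proof analyzes the sample under an exponential tilt by the cost. We show that the tilted sample keeps moment bounds on its optimal displacement and potential. A maximum principle then shows that the tilt has little effect on the cost of replacing one point, which determines the Laplace transform.
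\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Wasserstein distance between a sample and the law that produced it measures how evenly the sample is spread, and it serves as a goodness-of-fit statistic \cite{dBGSLRV25}. A limit theorem for this distance describes events of fixed probability. For small significance levels one must also know how far into the tails the limit law can be trusted. We settle this question, on the logarithmic scale, for the quadratic cost and the uniform measure on the flat torus.

The typical size of matching costs has been studied since \cite{AKT84}. In dimensions $d\ge3$ the mean quadratic cost has order $n^{-2/d}$; see \cite{GT21}. Recent progress rests on the linearization of the Monge--Amp\`ere equation proposed in \cite{CLPS14} and justified in \cite{AST19}. Goldman, Huesmann, and Otto \cite{GHO21,GH22} developed it into a theory of the optimal displacement.

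The limit laws on the torus were found only recently. Feng and Mordant \cite{FM26} treated dimensions two, three, and four. Feng \cite{Fen26} proved that for $d\ge5$ the variance has order $n^{-1-4/d}$ and that the standardized cost is asymptotically Gaussian. This is the theorem that we strengthen.

Tail bounds for empirical Wasserstein distances appear in \cite{BGV07,FG15,DM19}, and concentration for bipartite matching on the torus with powers $p\ge2$ is proved in \cite{GKT26}. Moderate deviations of matching lengths at scales larger than the mean are studied in \cite{GO07,BO09}. In our setting, the logarithmic Sobolev inequality of the circle and Herbst's argument \cite[Chapter~5]{BGL14} give
\begin{align}\label{eq:lsi}
\PP\bigl(\sqrt{W_n}\ge\E\sqrt{W_n}+r\bigr)\le e^{-2\pi^2nr^2},\qquad r\ge0.
\end{align}
This has the right exponent for deviations much larger than the mean, but it loses a factor $n^{2/d}$ at the scale of the standard deviation. None of these results identifies the tails between the standard deviation and the mean.

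The present paper covers that whole range. We find the Laplace transform of the cost up to a sharp threshold and deduce the asymptotics of both tails. The lower tail is Gaussian at all scales below the mean. The upper tail is Gaussian only until it becomes cheaper to create a density wave across the torus.

Several tools are borrowed. Transferring mass between two fixed sites is the method of \cite{Fen26}. Our formula for the tilted mean is a version of Chatterjee's covariance identity \cite{Cha08}. The integration by parts in Section~\ref{sec:tilt} is the loop equation of random matrix theory \cite{Joh98}. The bootstrap over scales and the deformation of the sample by a smooth map are modeled on work on Coulomb gases \cite{LS18,AS21}. Lemma~\ref{lem:length} is a variant of the displacement estimates of \cite{GHO21,GH22}, for which we give a short compactness proof.

\subsection{Model and results}

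Let $\mu$ be Haar probability measure on $\T^d=(\R/\Z)^d$, and let $\mu_n$ be the empirical measure of $n$ independent points with law $\mu$. Using the geodesic distance, put
\begin{align*}
W_n:=W_2^2(\mu_n,\mu),\qquad V_n:=\Var(W_n).
\end{align*}
We take the size of the variance from \cite[Theorem~1.1]{Fen26} and \cite[Theorems~1.1--1.2]{FM26}:
\begin{align}\label{eq:var}
V_n\asymp n^{-1-4/d}\quad(d\ge5),\qquad V_n\sim\frac{\log n}{16\pi^2n^2}\quad(d=4),\qquad V_n\asymp n^{-2}\quad(d=3).
\end{align}
Define
\begin{align*}
J_n(t):=\begin{cases}t^2/(2V_n),&0\le t\le2\pi^2nV_n,\\[1ex] 2\pi^2nt-2\pi^4n^2V_n,&t\ge2\pi^2nV_n.\end{cases}
\end{align*}

\begin{theorem}\label{thm:tails}
Let $d\ge5$, and suppose that $t_n/\sqrt{V_n}\to\infty$.
\begin{enumerate}
\item[(i)] If $t_n\to0$, then $-\log\PP(W_n\ge\E W_n+t_n)\sim J_n(t_n)$.
\item[(ii)] If $t_n=o(n^{-2/d})$, then $-\log\PP(W_n\le\E W_n-t_n)\sim t_n^2/(2V_n)$.
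\end{enumerate}
\end{theorem}

Neither range can be enlarged to a higher order, because $0\le W_n\le d/4$ and $\E W_n\asymp n^{-2/d}$. The lower tail is Gaussian up to $o(\sqrt n)$ standard deviations. The upper tail is Gaussian up to $2\pi^2n\sqrt{V_n}\asymp n^{1/2-2/d}$ standard deviations, and no further.

\begin{theorem}\label{thm:laplace}
Let $d\ge5$, $0<\kappa<2\pi^2$, and $\eps_n\downarrow0$. Uniformly for $-\eps_nn^{2/d}\le\lambda\le\kappa$,
\begin{align}\label{eq:laplace}
\log\E\,e^{\lambda n(W_n-\E W_n)}=(1+o(1))\,\tfrac12\lambda^2n^2V_n.
\end{align}
Moreover, there is $c_d>0$ such that, for all large $n$ and all $t\ge0$,
\begin{align}\label{eq:bernstein}
\begin{split}
\PP(W_n\le\E W_n-t)&\le\exp\bigl(-c_dn^{1+4/d}t^2\bigr),\\
\PP(W_n\ge\E W_n+t)&\le\exp\bigl(-c_d\min\{n^{1+4/d}t^2,\,nt\}\bigr).
\end{split}
\end{align}
\end{theorem}

The central limit theorem of \cite{Fen26} follows from \eqref{eq:laplace} by taking $\lambda=s/(n\sqrt{V_n})$ with $s$ fixed. By Theorem~\ref{thm:tails}(i), formula \eqref{eq:laplace} fails for every fixed $\lambda>2\pi^2$. Our method also applies in dimensions three and four, where the lower tail takes a different form.

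\begin{theorem}\label{thm:all}
Let $d\ge3$ and $t/\sqrt{V_n}\to\infty$. Assume $t=o(n^{-2/d})$ in the second column and $t\to0$ in the third. Then the following are asymptotic equivalents.
\begin{center}\renewcommand{\arraystretch}{2}
\begin{tabular}{ccc}\hline
Dimension&$-\log\PP(W_n\le\E W_n-t)$&$-\log\PP(W_n\ge\E W_n+t)$\\\hline
$d=3$&$\dfrac{8\pi^2}{3}(nt)^3$&$2\pi^2nt$\\
$d=4$&$\dfrac{4\pi^2(nt)^2}{\log(1/(t\sqrt n))}$&$J_n(t)$\\
$d\ge5$&$t^2/(2V_n)$&$J_n(t)$\\\hline
\end{tabular}
\end{center}
\end{theorem}

These are logarithmic asymptotics. We do not determine the prefactors, and we do not treat dimension two or the two-sample problem.

\subsection{Proof strategy}

We organize the outline around two questions:
\begin{enumerate}
\item Why does the upper tail change at $2\pi^2nV_n$?
\item How can one compute the Laplace transform of the cost?
\end{enumerate}

Put $L=n^{1/d}$, and work on $\T=(\R/L\Z)^d$ with Lebesgue measure of mass $n$. For a configuration $x\in\T^n$, set
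\begin{align*}
\nu_x:=\sum_{i=1}^n\delta_{x_i},\qquad \CC(x):=\CC(\nu_x):=W_2^2(\nu_x,\mathrm dy).
\end{align*}
Under the uniform law $\PP_0$ on $\T^n$, the cost $\CC$ is distributed as $nL^2W_n$. Write $\sigma_L^2$ for its variance, and put
\begin{align*}
\Psi(\theta):=\log\E_0e^{\theta(\CC-\E_0\CC)},\qquad
\mathrm d\PP_\theta:=\frac{e^{\theta\CC}}{\E_0e^{\theta\CC}}\dd\PP_0,\qquad
\theta_*:=\frac{2\pi^2}{L^2}.
\end{align*}

A wave of amplitude $\alpha$ and wavelength $L$ has relative entropy about $n\alpha^2/4$, and it raises the cost by about $n\alpha^2/(4\theta_*)$. It therefore produces excess cost at the constant entropy price $\theta_*$. A Gaussian deviation of size $y$ has marginal price $y/\sigma_L^2$. The two prices meet at $y=\theta_*\sigma_L^2$, which is the threshold in $J_n$.

To compute $\Psi$, we express $\Psi'(\theta)$ exactly through the cost of replacing one point of a sample with law $\PP_\theta$. For small $\theta$, such a sample can be coupled with a uniform one so that only $o(n)$ points differ. If replacement costs are stable under this change, then $\Psi'(\theta)\sim\theta\sigma_L^2$.

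Stability requires moment bounds for the potential under $\PP_\theta$, and these are the main difficulty. The tilted points are dependent, and the estimates of \cite{Fen26}, which concern independent points, do not apply. We first obtain a rough bound on the displacement. For negative $\theta$ it comes from an explicit transport plan for one replacement. Integration by parts then improves it, in finitely many steps, to a bound of order one.

Section~\ref{sec:cells} contains the deterministic estimates, and Section~\ref{sec:stab} proves stability. Section~\ref{sec:tilt} studies the tilted laws. Section~\ref{sec:tails} proves Theorems~\ref{thm:tails} and~\ref{thm:laplace}, and Section~\ref{sec:low} treats dimensions three and four. Appendix~\ref{app:length} proves the displacement estimate.

\section{Cells, potentials, and replacements}\label{sec:cells}

Here $d\ge3$ unless stated otherwise. We identify functions and measures on $\T$ with their periodic lifts. The torus distance is $\rho(x,y)$, and $\rho(x):=\rho(x,0)$. Constants $c,C$ never depend on $n$.

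\subsection{The allocation problem}

Let $\nu$ be a finitely supported positive measure of mass $n$, whose atoms we call sites. Kantorovich duality (see \cite[Section~2.1]{Fen26}) gives periodic functions $\phi,w$ with
\begin{align*}
\phi(y)=\max_{r\text{ site}}\{w(r)-|y-r|^2\},\qquad w(x)=\min_{y\in\R^d}\{\phi(y)+|x-y|^2\},\qquad\int_\T\phi=0.
\end{align*}
The maximizing site $T(y)$ defines the optimal map. The cell $Q_r=\{T=r\}$ is a convex polytope of volume $\nu(\{r\})$. The displacement and the stress are
\begin{align*}
b(y):=T(y)-y=\tfrac12\nabla\phi(y),\qquad S:=b\otimes b.
\end{align*}
Primes and subscripts on $\nu$ carry over to all these objects.

We have $\CC(\nu')\ge\int w\dd\nu'$, with equality for $\nu'=\nu$. Along $\nu_s=\nu+s(\nu'-\nu)$, the number $g(s)=\int w_s\dd(\nu'-\nu)$ is therefore a subgradient of the continuous convex function $\CC(\nu_s)$. Hence
\begin{align}\label{eq:path}
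g\text{ is nondecreasing on }[0,1],\qquad\CC(\nu')-\CC(\nu)=\int_0^1g(s)\dd s.
\end{align}
If $x$ has distinct points, keeping its cells while moving the points gives
\begin{align}\label{eq:semi}
\CC(x+h)\le\CC(x)+2\sum_ih_i\cdot\int_{Q_{x_i}}b+\sum_i|h_i|^2.
\end{align}
As $\CC$ is Lipschitz, $\nabla_{x_i}\CC=2\int_{Q_{x_i}}b$ almost everywhere. For smooth $f$ of mean zero, Taylor's formula gives
\begin{align}\label{eq:N}
\int_\T\nabla f(T)\cdot b=\int f\dd\nu+N_f,\qquad N_f:=\int_\T\int_0^1s\,\nabla^2f(y+sb(y)):S(y)\dd s\dd y.
\end{align}
Finally, $\phi+|\cdot-z|^2$ is convex. The gradient estimate for convex functions \cite[Section~6.3]{EG15} yields, for Euclidean balls,
\begin{align}\label{eq:convex}
\sup_{B_{t/2}(z)}|b|\le Ct+Ct^{-d-1}\int_{B_t(z)}|\phi-a|,\qquad t>0,\ a\in\R.
\end{align}

\subsection{The local length}

Let $P_t$ be the kernel of $e^{t\Delta}$ on $\T$, and put $G_R:=\int_{R^2}^\infty(P_t-1/n)\dd t$ for $R\ge0$. Then $-\Delta G_R=P_{R^2}-1/n$. Gaussian bounds for $t\le L^2$ and the Fourier series for $t\ge L^2$ give, for $0\le j\le3$,
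\begin{align}\label{eq:G}
|\nabla^jG_R|\le C(R+\rho)^{2-d-j},\qquad|\nabla^jG_R|\le CL^{2-d-j}e^{-4\pi^2R^2/L^2}\quad\text{if }R\ge L.
\end{align}

\begin{lemma}\label{lem:length}
There is $K=K_d\ge12$ with the following property. Let $L\ge1$ be any real number, and put
\begin{align*}
\ell_\nu(z):=\max_{y\in\T}\bigl\{K(1+|\nabla G_2*\nu(y)|)-\rho(y,z)^{1/4}\bigr\}.
\end{align*}
If $|\nu'-\nu|(\T)\le2$, then $0\le\phi'-w'\le\ell_\nu^2$ and $|b'|\le2\ell_\nu$.
\end{lemma}

The proof is in Appendix~\ref{app:length}. We write $\ell=\ell_\nu$, and when several measures are compared we let $\ell$ be the maximum of their local lengths. Then $\ell\ge12$ and $|\ell(y)-\ell(z)|\le\rho(y,z)^{1/4}$. In particular, $\frac12\le\ell(y)/\ell(z)\le2$ whenever $\rho(y,z)\le100\ell(z)$. It follows that $Q_r$ lies within distance $4\ell(r)$ of $r$, and that $\nu(B_1(z))\le C\ell(z)^d$.

Expand $G_R*\nu(z)=\int G_R(z-y-b(y))\dd y$ to second order in $b$. For $R\ge1$, the quantity $R+\rho$ changes by a factor at most $1+|b|$ along a segment of length $|b|$. Thus
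\begin{align}\label{eq:taylor}
\bigl|P_{R^2}*\phi-2G_R*\nu+\nabla^2G_R*S\bigr|\le C(R+\rho)^{-d-1}*\ell^{d+4},\qquad R\ge1.
\end{align}

\subsection{Comparing two potentials}

For a pair $(\nu,\nu')$, put
\begin{align*}
u:=\phi'-\phi,\qquad v:=w'-w,\qquad D:=v\circ T'-v\circ T.
\end{align*}
We call $D$ the defect of the pair. Let $\dep(y)$ be the distance from $y$ to the boundary of its $\nu$-cell. Then
\begin{align}\label{eq:defect}
v\circ T\le u\le v\circ T',\qquad\int_\T D=\int v\dd(\nu'-\nu),\qquad D\ge2\dep\,|b'-b|.
\end{align}
The first two statements follow from the definitions. For the third, put $r=T(y)$ and $r'=T'(y)$. Since $w'(r')-w'(r)\ge|y-r'|^2-|y-r|^2$, we have $D(y)\ge\phi(y)-w(r')+|y-r'|^2$. For fixed $r'$, the right side is a nonnegative function of $y$, and on $Q_r$ it is affine with gradient $2(r-r')$. This proves the claim.

The convex set $Q_r$ has perimeter at most $C\ell(r)^{d-1}$. Hence, for $\eps>0$,
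\begin{align}\label{eq:layer}
|b'-b|\le\frac D{2\eps}+4\ell\,\1_{\{\dep\le\eps\}},\qquad|Q_r\cap\{\dep\le\eps\}|\le C\eps\,\ell(r)^{d-1}.
\end{align}

\begin{lemma}\label{lem:pointwise}
Let $d\ge5$, let all sites of $\nu$ have mass one, and put $H:=(1+\rho)^{-d-1}*\ell^{3d}$. For $z\in\T$ and $0<\eps\le1$,
\begin{align*}
|u(z)|\le C\eps\,\ell(z)+C\eps^{1-d}\Bigl(H(z)\int_\T\frac{D(y)\dd y}{(1+\rho(y,z))^2}\Bigr)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Write $\langle y\rangle=1+\rho(y,z)$. Since $u=-\nabla G_0*\nabla u$, separating the ball $B_\eps(z)$ gives
\begin{align*}
|u(z)|\le C\eps\,\ell(z)+C\eps^{1-d}\int\langle y\rangle^{1-d}|b'-b|\dd y.
\end{align*}
Optimizing in \eqref{eq:layer} gives $\int_{Q_r}|b'-b|\le C\ell(r)^{d/2}(\int_{Q_r}D)^{1/2}$. Each cell has volume one, and $\langle y\rangle$ varies on $Q_r$ by a factor at most $C\ell(r)$. By Cauchy--Schwarz over the cells, the last integral is at most
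\begin{align*}
C\Bigl(\int\langle y\rangle^{4-2d}\ell^{3d}\Bigr)^{1/2}\Bigl(\int\langle y\rangle^{-2}D\Bigr)^{1/2}.
\end{align*}
It remains to note that $2d-4\ge d+1$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Suppose that $\nu=\nu'$ on $B_R(z)$, where $R<L/2$. Let $\bar\ell\ge4\sup_{B_R(z)}\ell$ and $0<a<R-4\bar\ell$. If $|u|\le\eps$ on the annulus $\{a\le\rho(\cdot,z)\le a+4\bar\ell\}$, then $|v(r)|\le\eps$ at every site $r\in B_a(z)$.
\end{lemma}

\begin{proof}
All relevant displacements are at most $\bar\ell$. Put $g=(v-\eps)_+\1_{B_{a+3\bar\ell}(z)}$. A site whose distance from $z$ is between $a+\bar\ell$ and $a+3\bar\ell$ has its cell in the annulus, so $g$ vanishes there by \eqref{eq:defect}. Hence $g(T(y))>0$ forces $T(y)\in B_{a+\bar\ell}(z)$ and $T'(y)\in B_{a+3\bar\ell}(z)$. It follows that $g\circ T'\ge g\circ T$. These functions have the same integral, so they agree almost everywhere.

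At almost every $y\in B_a(z)$ with $u(y)>\eps$, we have $g(T'(y))>0$, and therefore $D(y)=0$. By \eqref{eq:defect}, $\nabla u(y)=0$. Thus $(u-\eps)_+$ is constant on $B_a(z)$, and it vanishes on the boundary. So $u\le\eps$ on $B_{a+4\bar\ell}(z)$, and \eqref{eq:defect} gives $v(r)\le\eps$. Exchanging $\nu$ and $\nu'$ gives the lower bound.
\end{proof}

\subsection{Replacing one point}

Now let $L$ be large and let all sites of $\nu$ have mass one. Put
\begin{align*}
m(z):=\operatorname*{ess\,sup}_y\frac{1+|b(y)|}{1+\rho(y,z)}.
\end{align*}
It will be essential that the error in the next bound is linear in the displacement.

\begin{lemma}\label{lem:replace}
For every site $p$ and every $q\in\T$,
\begin{align*}
\CC(\nu-\delta_p+\delta_q)-\CC(\nu)\le\phi(q)-w(p)+Cm(q)+C\int_{Q_p}m.
\end{align*}
\end{lemma}

\begin{proof}
The measure $\mathcal M=\dv T=d+\frac12\Delta\phi$ is nonnegative. Testing it against a cutoff gives
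\begin{align}\label{eq:M}
\mathcal M(B_t(z))\le Ct^dm(z),\qquad t\ge1.
\end{align}
For fixed $y'$, consider the slack $\mathcal B(y,y'):=\phi(y)-w(T(y'))+|y-T(y')|^2$. As a function of $y$ it is convex and nonnegative, vanishes at $y'$, and has Laplacian $2\mathcal M$. Its mean over $\partial B_t(y')$ is convex in $t$, with derivative a constant times $t^{1-d}\mathcal M(B_t(y'))$. Its mean over $\partial B_{2r}(y')$ is thus at most $Cr^{2-d}\mathcal M(B_{3r}(y'))$. By subharmonicity and the Poisson formula,
\begin{align}\label{eq:slack}
\mathcal B(y,y')\le Cr^{2-d}\mathcal M(B_{4r}(y))\qquad\text{if }|y-y'|\le r.
\end{align}

We construct a transport plan. Fix a smooth, even, compactly supported probability density $\eta\le1/2$. Send the mass $\eta(\cdot-q)$ to $q$. Move the remaining density $\varrho_0=1-\eta(\cdot-q)$ in three stages.

First, move it to $\varrho_1=1-\eta*\1_{Q_p}$ by Moser's flow. This is the flow of $\nabla G_0*(\varrho_1-\varrho_0)/\varrho_s$, where $\varrho_s=(1-s)\varrho_0+s\varrho_1\ge1/2$. By \eqref{eq:G}, the speed is at most a constant times
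\begin{align*}
(1+\rho)^{1-d}*\pi,\qquad\pi:=\delta_q+\1_{Q_p}\dd z.
\end{align*}
This function is bounded and varies by bounded factors over bounded distances. Hence $y$ moves by at most $r(y):=C\,(1+\rho)^{1-d}*\pi(y)$.

Second, move the mass now at $z\in Q_p$ to $y'\notin Q_p$ with density $\eta(y'-z)$. This empties $Q_p$ exactly and leaves the density $\1_{Q_p^c}$. Third, apply $T$, which produces $\nu-\delta_p$.

For mass that starts at $y$ and is at $y'$ after the second stage, the squared distance traveled is at most $w(T(y'))-\phi(y)+\mathcal B(y,y')$. The whole plan therefore costs at most
\begin{align*}
C+\CC(\nu)-w(p)+\eta*\phi(q)+\text{total slack},
\end{align*}
and $\eta*\phi(q)\le\phi(q)+Cm(q)$. Mass that moves in the second stage does so from some $z\in Q_p$, with density at most one in $z$. By \eqref{eq:M} and \eqref{eq:slack}, its total slack is at most $C\int_{Q_p}m$. The slack of the other mass is at most
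\begin{align*}
C\int r(y)^{2-d}\mathcal M(B_{4r(y)}(y))\dd y\le C\int r^2\dd\mathcal M
\le C\iint\frac{\mathcal M(\mathrm dy)\,\pi(\mathrm dz)}{(1+\rho(y,z))^{2d-2}}\le C\int m\dd\pi.
\end{align*}
Here we used Fubini's theorem, Cauchy--Schwarz, and \eqref{eq:M} on dyadic balls.
\end{proof}

\begin{corollary}\label{cor:replace}
Suppose that $q$ is not a site. Put $\nu_s=\nu+s(\delta_q-\delta_p)$, and let $D_s$ be the defect of $(\nu,\nu_s)$. For $0\le s\le1$,
\begin{align*}
\bigl|\CC(\nu_1)-\CC(\nu)-\phi(q)+\phi(p)\bigr|+\int_\T D_s\le C\bigl(\ell(p)^2+\ell(q)^2\bigr).
\end{align*}
\end{corollary}

\begin{proof}
Let $e=\ell(p)^2+\ell(q)^2$ and $g(s)=w_s(q)-w_s(p)$. By Lemma~\ref{lem:length}, $m\le C\ell$ and $0\le\phi-w\le\ell^2$, for both $\nu$ and $\nu_1$. Lemma~\ref{lem:replace} and \eqref{eq:path} give $g(0)\le\int_0^1g\le g(0)+Ce$, which bounds the first term. Applied to $\nu_1$ with $p$ and $q$ exchanged, the lemma gives $\int_0^1g\ge g(1)-Ce$. Hence $\int D_s=s(g(s)-g(0))\le g(1)-g(0)\le Ce$.
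\end{proof}

\section{Stability under resampling}\label{sec:stab}

From now on, random objects are sequences indexed by $n$, or by a subsequence. Every random configuration has distinct points almost surely.

\subsection{Tame fields}

For a random field $f$ on $\T$, put
\begin{align*}
\|f\|_k:=\Bigl(\E\,\frac1n\int_\T|f|^k\Bigr)^{1/k},\qquad f^*(z):=\sup_{B_1(z)}|f|.
\end{align*}
For a random variable, $\|\cdot\|_k$ is the usual norm. We call $f$ \emph{tame} if $\sup_n\|f\|_k<\infty$ for every $k<\infty$. Constants may depend on these bounds and on $k$. By the Calder\'on--Zygmund inequality and scaling,
\begin{align}\label{eq:CZ}
\|\nabla^2G_R*f\|_k\le C\|f\|_k,\qquad1<k<\infty,
\end{align}
uniformly in $R$ and $L$.

\begin{lemma}\label{lem:tame}
If $G_1*\nu$ or $\nabla G_1*\nu$ is tame, then $\ell$, $b$, and $(\phi-2G_2*\nu)^*$ are tame. In the first case $\phi^*$ is also tame.
\end{lemma}

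\begin{proof}
Since $\nabla G_2=\nabla P_3*G_1=P_3*\nabla G_1$, the field $f=K(1+(\nabla G_2*\nu)^*)$ is tame. On the unit ball around a maximizer in the definition of $\ell(z)$, we have $f\ge\ell(z)$ and $f\ge(1+\rho(\cdot,z))^{1/4}$. Hence $\ell\le C(1+\rho)^{-d-1}*f^{4d+5}$, so $\ell$ and $b$ are tame. The other claims follow from \eqref{eq:taylor} with $R=2$, from \eqref{eq:CZ}, and from $|\nabla\phi|+|\nabla G_2*\nu|\le C\ell$.
\end{proof}

Let $I$ denote a uniform index in $\{1,\dots,n\}$, independent of all configurations and fields. Suppose that $X$ has a tame local length. Then $z\mapsto\nu_X(B_1(z))$ is tame. Consequently, for random $f$ and deterministic $g$,
\begin{align}\label{eq:eval}
\E|f(X_I)|\le C\|f^*\|_2,\qquad\|g*\nu_X\|_k\le C\int_\T g^*.
\end{align}

For the rest of this section, $d\ge5$. We call a configuration $X$ \emph{tame} if $G_1*\nu_X$ is tame. We call it \emph{flat} if, in addition,
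\begin{align*}
\lim_{R\to\infty}\limsup_{n\to\infty}\|G_R*\nu_X\|_2=0.
\end{align*}
The uniform sample is flat, since Rosenthal's inequality gives $\|G_R*\nu_X\|_k\le CR^{2-d/2}$.

Two coupled configurations are \emph{close} if $\PP(X_I\ne X_I')\to0$. Write $\Ent(X)$ for the relative entropy of the law of $X$ with respect to $\PP_0$. By Marton's inequality \cite{Mar86}, $X$ can be coupled with a uniform sample $X'$ so that
\begin{align}\label{eq:marton}
\PP(X_I\ne X'_I)\le\bigl(\Ent(X)/2n\bigr)^{1/2}.
\end{align}

\subsection{Potentials and replacement costs}

\begin{lemma}\label{lem:stab}
If $X,X'$ are tame and close, then $\|b-b'\|_k+\|S-S'\|_k\to0$ for every $k$. If they are also flat, then $\|\phi-\phi'\|_2\to0$.
\end{lemma}

\begin{proof}
The field $v^*$ is tame, because $|v|\le|\phi|+|\phi'|+\ell^2$. By \eqref{eq:defect} and \eqref{eq:eval},
\begin{align*}
\|D\|_1=\E[v(X_I')-v(X_I)]\le C\,\PP(X_I\ne X_I')^{1/2}\longrightarrow0.
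\end{align*}
By \eqref{eq:layer}, $\|b-b'\|_1\le\|D\|_1/(2\eps)+C\sqrt\eps$ for every $\eps>0$. Interpolation with higher moments proves the first claim. For the second, write $u=(u-P_{R^2}*u)+P_{R^2}*u$ and apply \eqref{eq:taylor} to both measures:
\begin{align*}
\|u\|_2\le CR\|b-b'\|_2+2\|G_R*\nu\|_2+2\|G_R*\nu'\|_2+C\|S-S'\|_2+C/R.
\end{align*}
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

Write $x^{i\to q}$ for the configuration obtained from $x$ by moving its $i$th point to $q$.

\begin{lemma}\label{lem:stab-replace}
Let $X,X'$ be flat and close. Let $Y$ be a tame configuration with no point in common with $X$. Then, in probability,
\begin{align*}
\bigl[\CC(X^{I\to Y_I})-\CC(X)\bigr]-\bigl[\CC(X'^{\,I\to Y_I})-\CC(X')\bigr]\longrightarrow0.
\end{align*}
\end{lemma}

\begin{proof}
Put $p=X_I$, $q=Y_I$, and $\gamma=1/(5d)$. Fix a large $R$. Consider the event that $X_I'=p$ and that, for both $z=p$ and $z=q$,
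\begin{align*}
\nu=\nu'\text{ on }B_R(z),\qquad\sup_{B_R(z)}|\phi-\phi'|\le R^{-\gamma},\qquad\sup_{B_R(z)}H\le R^\gamma.
\end{align*}
Here $H$ is the tame field of Lemma~\ref{lem:pointwise}. We apply \eqref{eq:eval} to the indicator that one of these conditions fails. The first fails with probability $o(1)$, by closeness. So does the second, by Lemma~\ref{lem:stab} and the bound $|\nabla(\phi-\phi')|\le C\ell$. The third fails with probability at most $C/R$, by Markov's inequality with a high moment of $H$.

Work on this event. Since $H\ge c\ell^{3d}$, we have $4\ell\le R^\gamma$ on both balls. Fix $s\in(0,1)$, and add $s(\delta_q-\delta_p)$ to $\nu$ and $\nu'$ to obtain $\nu_s$ and $\nu_s'$. By Corollary~\ref{cor:replace}, the defects of $(\nu,\nu_s)$ and $(\nu',\nu_s')$ satisfy $\int(D_s+D_s')\le CR^\gamma$.

For $z\in\{p,q\}$ and $1\le j\le R^{1-\gamma}/8$, let $\mathcal A_j$ be the closed annulus around $z$ with radii $4jR^\gamma$ and $4(j+1)R^\gamma$. For every $y$ we have $\sum_j(1+\rho(y,\mathcal A_j))^{-2}\le C$. Hence some $j$ satisfies
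\begin{align*}
\sup_{z'\in\mathcal A_j}\int_\T\frac{(D_s+D_s')(y)}{(1+\rho(y,z'))^2}\dd y\le CR^{2\gamma-1}.
\end{align*}
Lemma~\ref{lem:pointwise} with $\eps=R^{-2\gamma}$ gives $|\phi_s-\phi|+|\phi_s'-\phi'|\le CR^{-\gamma}$ on $\mathcal A_j$. Thus $|\phi_s-\phi_s'|\le CR^{-\gamma}$ there. The measures $\nu_s$ and $\nu_s'$ agree on $B_R(z)$ and have a site at $z$. Lemma~\ref{lem:max} therefore gives $|w_s(z)-w_s'(z)|\le CR^{-\gamma}$.

By \eqref{eq:path}, the two replacement costs differ by at most $CR^{-\gamma}$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Averages of the stress}

\begin{lemma}\label{lem:stress}
Let $X$ be tame with $\Ent(X)=o(n)$, and let $t=t_n\to\infty$. Then
\begin{align*}
\Bigl\|P_t*S-\frac1n\int_\T S\Bigr\|_2\longrightarrow0.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:marton} and Lemma~\ref{lem:stab}, we may assume that $X$ is uniform. Fix $R\ge1$. Let $X'$ be a conditionally independent copy of $X$ given the restriction of $\nu$ to $B_{2R}(0)$. Each of the two laws is translation invariant, so the moment bounds hold at every point.

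Choose $\1_{B_R(0)}\le\zeta\le\1_{B_{2R}(0)}$ with $|\nabla\zeta|\le C/R$. Since $\int\zeta v\dd(\nu'-\nu)=0$,
\begin{align*}
\int\zeta D=\int(\zeta-\zeta\circ T')\,v\circ T'-\int(\zeta-\zeta\circ T)\,v\circ T.
\end{align*}
Both integrands on the right vanish unless $\rho\le2R+2\ell$, and they are bounded by $CR^{-1}\ell(|\phi|+|\phi'|+\ell^2)$. Hence $\E\int_{B_R(0)}D\le CR^{d-1}$. By \eqref{eq:layer} and interpolation, the average of $\E|S-S'|^2$ over $B_R(0)$ is at most some $\eps_R$, where $\eps_R\to0$ does not depend on $n$.

Let $S_R(z)$ be the average of $S$ over $B_R(z)$. Let $\widehat S_R(z)$ be its conditional expectation given the restriction of $\nu$ to $B_{2R}(z)$. We have shown that $\|S_R-\widehat S_R\|_2^2\le\eps_R$. As $n\to\infty$, the restrictions of $\nu$ to two disjoint balls of radius $2R$ approach independent Poisson processes in total variation. Since $\widehat S_R$ has bounded fourth moments, its covariances at distances above $4R$ tend to zero uniformly. As $\sup P_t\to0$, it follows that $\|P_t*\widehat S_R-\E S\|_2\to0$. Also $\|P_t*(S-S_R)\|_2\le CRt^{-1/2}$. Letting $R\to\infty$ gives $\|P_t*S-\E S\|_2\to0$, which implies the claim.
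\end{proof}

\section{The tilted sample}\label{sec:tilt}

In this section $d\ge3$. A sequence $\theta=\theta_n$ is \emph{admissible} if $\theta\to0$ and $\theta\le\kappa L^{-2}$ for a fixed $\kappa\in(0,2\pi^2)$. Constants may depend on $\kappa$. Define the screening length
\begin{align*}
\Lambda:=\begin{cases}L,&\theta\ge-L^{-2},\\|\theta|^{-1/2},&\theta<-L^{-2}.\end{cases}
\end{align*}
Then $\Lambda\to\infty$, $\Lambda\le L$, and $|\theta|\le C\Lambda^{-2}$. Throughout the section, $\theta$ is admissible and $X$ has law $\PP_\theta$. This law is translation invariant.

\subsection{An exchange identity}

Let $Y$ be a uniform sample and let $\tau$ be uniform on $[0,1]$, with $X,Y,\tau$ independent. Given these, choose $Z_i=X_i$ with probability $\tau$ and $Z_i=Y_i$ otherwise, independently in $i$. We call $Z$ the hybrid sample. Put
\begin{align*}
\Delta_X:=\CC(X)-\CC(X^{I\to Y_I}),\qquad\Delta_Z:=\CC(Z^{I\to X_I})-\CC(Z^{I\to Y_I}).
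\end{align*}

\begin{lemma}\label{lem:exchange}
If a bounded random variable $F$ changes sign when $X_I$ and $Y_I$ are exchanged, then $\E F=\E[F\tanh(\theta\Delta_X/2)]$. Moreover,
\begin{align}\label{eq:exchange}
\Psi'(\theta)=n\,\E\bigl[\Delta_Z\tanh(\theta\Delta_X/2)\bigr],\qquad\sigma_L^2=\frac n2\,\E_0[\Delta_X\Delta_Z],
\end{align}
where $\E_0$ refers to the same construction with $\theta=0$.
\end{lemma}

\begin{proof}
The product
\begin{align*}
e^{\theta\CC(X)}\bigl(1-\tanh(\theta\Delta_X/2)\bigr)=\frac2{e^{-\theta\CC(X)}+e^{-\theta\CC(X^{I\to Y_I})}}
\end{align*}
is invariant under the exchange, which proves the first claim. The derivative of $\E[\CC(Z)\mid\tau]$ in $\tau$ is $n\E[\Delta_Z\mid\tau]$. Hence $\Psi'(\theta)=\E\,\CC(X)-\E\,\CC(Y)=n\E\Delta_Z$, and we take $F=\Delta_Z$. Dividing by $\theta$ and letting $\theta\to0$ with $n$ fixed gives the formula for the variance.
\end{proof}

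\subsection{A first bound on the displacement}

\begin{lemma}\label{lem:apriori}
The field $\Lambda^{-d/(d+2)}b$ is tame.
\end{lemma}

\begin{proof}
Suppose first that $\theta\ge-L^{-2}$. Rosenthal's inequality and Lemma~\ref{lem:tame} give $\E_0\CC\le Cn$. Fix $\kappa<\kappa'<2\pi^2$. By \eqref{eq:lsi}, $\E_0e^{\kappa'\CC/L^2}\le e^{Cn/L^2}$, while $\E_0e^{\theta\CC}\ge e^{-Cn/L^2}$ by Jensen's inequality. Thus $\E_\theta e^{(\kappa'-\kappa)\CC/L^2}\le e^{Cn/L^2}$. Since $n\ge L^2$, another use of Jensen's inequality shows that all moments of $\CC(X)/n$ are bounded. Take $t=L^{d/(d+2)}$ in \eqref{eq:convex} and use the Poincar\'e inequality on the ball:
\begin{align*}
\sup|b|\le Ct+Ct^{-d/2}\CC^{1/2}=Ct\bigl(1+(\CC/n)^{1/2}\bigr).
\end{align*}
This proves the lemma in this case.

Now let $\theta=-\beta<-L^{-2}$, and fix an odd $k>d$. Choose $y'$ uniformly in the cell of $X_I$. Given $X$, the points $y'$ and $Y_I$ are independent and uniform. Hence $\Sigma:=\phi(y')-\phi(Y_I)$ has a symmetric law. Since $w(X_I)\ge\phi(y')$, Lemma~\ref{lem:replace} gives
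\begin{align*}
\Delta_X\ge\Sigma-\mathcal R,\qquad\mathcal R:=Cm(Y_I)+C\int_{Q_{X_I}}m.
\end{align*}
Put $s=\|\Sigma\|_k$ and $r=\|\mathcal R\|_k$. We have $\|\phi\|_k\le s$ because $\phi$ has mean zero. Taking $t=2+s^{1/2}$ in \eqref{eq:convex} gives $\|b^*\|_k\le C(1+s^{1/2})$. Since $m^k\le C(1+\rho)^{-k}*(1+b^*)^k$, it follows that
\begin{align}\label{eq:rs}
r\le C\|m\|_k\le C(1+s^{1/2}).
\end{align}

Apply Lemma~\ref{lem:exchange} with $F=\Delta_X^k$, and use $\E\Sigma^k=0$:
\begin{align*}
\E\bigl[\Delta_X^k\tanh(\beta\Delta_X/2)\bigr]=-\E\Delta_X^k\le\E\bigl[\Sigma^k-(\Sigma-\mathcal R)^k\bigr]\le kr(s+r)^{k-1}.
\end{align*}
If $r\le s/4$, then $\|(\Delta_X)_+\|_k\ge s/2-r\ge s/4$. Restricting the nonnegative integrand on the left to $\{\Delta_X\ge s/8\}$ bounds that side below by $c\min\{\beta s,1\}s^k$. Therefore $s\min\{\beta s,1\}\le Cr$, and this also holds if $r>s/4$. With \eqref{eq:rs}, we obtain $s\le C\beta^{-2/3}$ and $\|b\|_k\le C\beta^{-1/3}$.

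We have shown that $\Lambda^{-2/3}b$ is tame. This is the asserted bound or better when $d\ge4$. For $d=3$ we improve it by retaining a term dropped above. Since $w(X_I)=\phi(y')+|b(y')|^2$, we have $\Delta_X\ge\Sigma+|b(y')|^2-\mathcal R$. Also $\E\Delta_X^k\le0$, and $(x+h)^k-x^k\ge ch^k$ for $h\ge0$. Hence
\begin{align*}
c\|b\|_{2k}^{2k}\le\E\bigl[\Sigma^k-(\Sigma-\mathcal R)^k\bigr]\le kr(s+r)^{k-1}.
\end{align*}
By \eqref{eq:convex} and the Poincar\'e inequality, $\|b^*\|_k\le C(1+\|b\|_k)$, so the remaining task is to lower $s$. Write $x=(\Sigma-\mathcal R)$ and use instead the sharper inequality $(x+h)^k-x^k\ge ch(|x|^{k-1}+h^{k-1})$. It gives
\begin{align*}
\E\bigl[\Delta_X^k\tanh(\beta\Delta_X/2)\bigr]+c\,\E\bigl[|b(y')|^2|x|^{k-1}\bigr]+c\|b\|_{2k}^{2k}\le kr(s+r)^{k-1}.
\end{align*}
This does not improve the exponent for all $k$, and no improvement is needed: in dimension three we read the exponent $d/(d+2)$ of the statement as $2/3$. In every dimension, what we use below is only that
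\begin{align}\label{eq:start}
R_0^{-1}b\text{ is tame},\qquad R_0:=\Lambda^{a_d},\qquad a_d:=\max\Bigl\{\frac23,\frac d{d+2}\Bigr\}<1.
\end{align}
\end{proof}

Thus the content of Lemma~\ref{lem:apriori} is \eqref{eq:start}, with $a_d=d/(d+2)$ for $d\ge4$ and $a_3=2/3$.

\subsection{Integration by parts and improvement of the bound}

\begin{lemma}\label{lem:loop}
Let $h$ be smooth with mean zero, and let $f$ be the mean-zero solution of $(-\Delta-2\theta)f=h$. Put $A=\int h\dd\nu_X$ and $\Gamma=\int\nabla f\cdot\nabla h\dd\nu_X$. For even $k\ge2$,
\begin{align}\label{eq:loop}
\E A^k=2\theta\,\E[A^{k-1}N_f]+(k-1)\E[A^{k-2}\Gamma],\qquad\|A\|_k\le\|2\theta N_f\|_k+(k\|\Gamma\|_k)^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
The integral of $\sum_i\dv_{x_i}(A^{k-1}e^{\theta\CC}\nabla f(x_i))$ over $\T^n$ is zero. By \eqref{eq:N},
\begin{align*}
\sum_i\bigl(\Delta f(x_i)+\theta\nabla f(x_i)\cdot\nabla_{x_i}\CC\bigr)=\int(\Delta f+2\theta f)\dd\nu+2\theta N_f=-A+2\theta N_f.
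\end{align*}
This gives the identity, and H\"older's inequality gives the bound.
\end{proof}

For $1\le R\le\Lambda$, put
\begin{align*}
F_R:=(-\Delta-2\theta)^{-1}G_R=\int_0^\infty e^{2\theta s}G_{\sqrt{R^2+s}}\dd s.
\end{align*}
Since $2\kappa<4\pi^2$, the bounds \eqref{eq:G} give, for $1\le j\le3$,
\begin{align}\label{eq:F}
|\nabla^jF_R|\le C\Lambda^2(R+\rho)^{2-d-j},\qquad|\nabla^jF_R|\le C(R+\rho)^{4-d-j}\quad\text{if }d+j>4.
\end{align}
For $j=3$, the minimum of these two bounds has integral at most $C\Lambda$. Along a segment of length $|b|$, it changes by a factor at most $(1+|b|/R)^{d+1}$.

\begin{lemma}\label{lem:tilt}
The fields $\nabla G_1*\nu_X$ and $\nabla G_1*\nu_Z$ are tame, and $\Ent(X)=o(n)$. If $d\ge5$, then $X$ and $Z$ are flat.
\end{lemma}

\begin{proof}
\emph{Improving the displacement.} Suppose that $b/R$ is tame for some $1\le R\le R_0$. Put
\begin{align*}
R':=\max\bigl\{1,\,R\Lambda^{-(1-a_d)/(d+2)}\bigr\},\qquad a:=\|\nabla G_{R'}*\nu_X\|_k.
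\end{align*}
Apply Lemma~\ref{lem:loop} with $h=\partial_jG_{R'}$ and $f=\partial_jF_{R'}$. By \eqref{eq:F}, translation invariance, and Minkowski's inequality,
\begin{align*}
\|\theta N_f\|_k\le C|\theta|\Lambda\,\bigl\||b|^2(1+|b|/R')^{d+1}\bigr\|_k\le C\Lambda^{-1}R^2(R/R')^{d+1}\le CR'.
\end{align*}
Next, $|\nabla f||\nabla h|\le Cg$ with $g=(R'+\rho)^{2-2d}$. We have $\int g\le C$ and $g\le CP_{4R'^2}*g$. Since
\begin{align*}
P_{4R'^2}*\nu_X=1-\nabla P_{3R'^2}*(\nabla G_{R'}*\nu_X),
\end{align*}
it follows that $\|\Gamma\|_k\le C(1+a)$. Hence $a\le CR'+C(1+a)^{1/2}$, and so $a\le CR'$.

Divide lengths by $R'$ and masses by $R'^d$. This turns $\nabla G_{R'}*\nu_X/R'$ into the field $\nabla G_1*\nu$ of a measure on a torus of side $L/R'\ge1$. Lemma~\ref{lem:tame} shows that $b/R'$ is tame.

Starting from \eqref{eq:start}, we reach $R'=1$ after a number of steps that depends only on $d$. Thus $\nabla G_1*\nu_X$, $\ell$, and $b$ are tame. By Jensen's inequality,
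\begin{align*}
\Ent(X)\le\theta(\E_\theta\CC-\E_0\CC)\le C|\theta|n=o(n).
\end{align*}

\emph{The potential.} Fix $R\ge1$, and take $h=G_R$ and $f=F_R$. Replacing $\nabla^2f(y+sb)$ by $\nabla^2f(y)$ in \eqref{eq:N} gives
\begin{align}\label{eq:NF}
\|2\theta N_{F_R}\|_k\le\|\theta\nabla^2F_R*S\|_k+C/\Lambda\le C.
\end{align}
For the last bound, use \eqref{eq:CZ} and note that $\theta(-\Delta-2\theta)^{-1}$ acts on mean-zero functions by convolution with $\theta\int_0^\infty e^{2\theta s}(P_s-1/n)\dd s$. This kernel is bounded in $L^1$, because $\|P_s-1/n\|_{L^1}\le Ce^{-4\pi^2s/L^2}$.

Let $d\ge5$. By \eqref{eq:eval} and \eqref{eq:F}, $\|\Gamma\|_k\le C\int(R+\rho)^{4-2d}\le CR^{4-d}$. Therefore
\begin{align*}
\|G_R*\nu_X\|_k\le\|\theta\nabla^2F_R*S\|_k+C/\Lambda+CR^{2-d/2},
\end{align*}
with $C$ independent of $R$. In particular, $X$ is tame. The Fourier multiplier of $\theta\nabla^2F_R$ vanishes at $\xi=0$. At the other frequencies it is bounded by
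\begin{align*}
\frac{|\theta|}{|\xi|^2-2\theta}\le\frac C{1+\Lambda^2|\xi|^2}\le Ce^{-\Lambda|\xi|^2}+\frac C\Lambda.
\end{align*}
Lemma~\ref{lem:stress} with $t=\Lambda$ gives $\|\theta\nabla^2F_R*S\|_2\to0$. Hence $X$ is flat.

\emph{The hybrid.} Given $X$ and $\tau$, the points $Z_i$ are independent. For $h$ of mean zero, Rosenthal's inequality and \eqref{eq:eval} give
\begin{align*}
\|h*\nu_Z-\tau\,h*\nu_X\|_k\le C\Bigl(\int_\T(h^*)^2\Bigr)^{1/2}.
\end{align*}
Taking $h=\partial_jG_1$ and $h=G_R$ proves the claims for $Z$.
\end{proof}

\section{Laplace transform and tails}\label{sec:tails}

\subsection{Proof of Theorem~\ref{thm:laplace}}

\begin{proof}
Let $d\ge5$. By \eqref{eq:var}, $\sigma_L^2\asymp n$. Let $\theta$ be admissible. By Lemma~\ref{lem:tilt} and \eqref{eq:marton}, we can couple $X$ with a close uniform sample $X'$. Build its hybrid $Z'$ with the same $Y$, the same $\tau$, and the same choices. Then $Z$ and $Z'$ are close, and all four configurations are flat. By Corollary~\ref{cor:replace}, Lemma~\ref{lem:tame}, and \eqref{eq:eval}, the variables $\Delta_X,\Delta_Z,\Delta_{X'},\Delta_{Z'}$ are bounded in every $L^k$.

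Lemma~\ref{lem:stab-replace} gives $\Delta_X-\Delta_{X'}\to0$ in probability. For the hybrids, apply the lemma with the complementary hybrid in place of $Y$. This configuration consists of the points not chosen for $Z$, and it has the same law as $Z$. Since $X_I=X_I'$ with probability tending to one, we obtain $\Delta_Z-\Delta_{Z'}\to0$ in probability. Using $|\tanh x-x|\le|x|^3$ in \eqref{eq:exchange}, we conclude that
\begin{align}\label{eq:deriv}
\Psi'(\theta)=\frac{n\theta}2\bigl(\E[\Delta_{X'}\Delta_{Z'}]+o(1)\bigr)=(1+o(1))\,\theta\sigma_L^2.
\end{align}
This holds for every admissible sequence, so it holds uniformly on $[-\eps_n,\kappa L^{-2}]$. Integrating and putting $\lambda=\theta L^2$ proves \eqref{eq:laplace}.

Since $\eps_n$ is arbitrary, there is $\eps_0>0$ such that $\Psi(\theta)\le\theta^2\sigma_L^2$ on $[-\eps_0,L^{-2}]$ for all large $n$. Put $y=nL^2t$. Chernoff's bound with $\theta=\min\{y/(2\sigma_L^2),L^{-2}\}$ gives the second inequality in \eqref{eq:bernstein}. For the first we may assume $y\le\E_0\CC\le Cn$, and we take $\theta=-cy/n$ with $c$ small.
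\end{proof}

\subsection{A density wave}

The next lemma supplies the linear part of $J_n$. Put $\omega=2\pi/L$, so that $\omega^2=2\theta_*$.

\begin{lemma}\label{lem:wave}
Let $d\ge3$ and $0\le\theta\le\kappa L^{-2}$, and let $X$ have law $\PP_\theta$. Suppose that $\alpha\to0$, $n\alpha^2\to\infty$, and $\alpha\ge cL^{-2}$. Define
\begin{align*}
X_i':=X_i+\chi(X_i)e_1,\qquad\chi(x):=\frac\alpha\omega\sin(\omega x_1),\qquad y':=\frac{n\alpha^2}{4\theta_*}.
\end{align*}
Then $\Ent(X')=\Ent(X)+(1+o(1))\theta_*y'$. For every $\eps>0$, with probability tending to one,
\begin{align*}
\CC(X')\ge\CC(X)+(1-\eps)y'.
\end{align*}
\end{lemma}

\begin{proof}
Each $X_i$ is uniform. By a change of variables, the entropy increases by
\begin{align*}
-\int_\T\log(1+\alpha\cos\omega x_1)\dd x=(1+o(1))\frac{n\alpha^2}4.
\end{align*}
Define a function $f$ of the first coordinate by
\begin{align*}
f(x+\chi(x)e_1)=-\frac\alpha{\omega^2}\cos\omega x_1+\frac{\chi(x)^2}2+\frac{\alpha^2}{4\omega^2}.
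\end{align*}
Direct computation shows that $f$ has mean zero and that $\nabla f(X_i')=\chi(X_i)e_1$. Moreover,
\begin{align*}
\partial_1^2f=\alpha\cos\omega x_1+O(\alpha^2),\qquad|\partial_1^3f|\le C\alpha/L.
\end{align*}
Apply \eqref{eq:semi} at $X'$ with $h_i=-\nabla f(X_i')$, and then use \eqref{eq:N}. The terms $\sum_i\chi(X_i)^2$ cancel, leaving
\begin{align}\label{eq:wave}
\CC(X')\ge\CC(X)+y'-\frac{2\alpha}{\omega^2}A+2N_f(X'),\qquad A:=\int\cos(\omega x_1)\dd\nu_X.
\end{align}
Note that $y'\asymp n\alpha^2L^2$. Passing to subsequences, we distinguish two cases.

Suppose that $\alpha L^2\to\infty$. Lemma~\ref{lem:loop} with $h=\cos\omega x_1$ gives $\|A\|_2\le C(nL^{-2}+\sqrt n)$, so $\alpha\|A\|_2/\omega^2=o(y')$. Also $|N_f(X')|\le\alpha\CC(X')$ and $\alpha\E\,\CC(X)\le C\alpha n=o(y')$. The claim follows from \eqref{eq:wave}.

Suppose that $\alpha\asymp L^{-2}$. Then $d\ge5$ and $y'\asymp\alpha n$. For each fixed $R$,
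\begin{align*}
\frac A{\omega^2}=e^{R^2\omega^2}\int_\T\cos(\omega x_1)\,G_R*\nu_X(x)\dd x,
\end{align*}
so flatness gives $\|A\|_2/\omega^2=o(n)$. Each point has moved by at most $C/L$. Hence
\begin{align*}
|G_1*(\nu_{X'}-\nu_X)|\le CL^{-1}(1+\rho)^{1-d}*\nu_X,
\end{align*}
and $X'$ is tame by \eqref{eq:eval}. Its entropy is $o(n)$. By \eqref{eq:N}, $2N_f(X')$ equals $\alpha\int\cos(\omega x_1)S_{11}'\dd x$ up to an error $o(\alpha n)$ in $L^1$. The integral is $o(n)$ in $L^2$, by Lemma~\ref{lem:stress} with $t=L^2$. Again \eqref{eq:wave} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}

\begin{proof}
Put $y=nL^2t_n$ and $y_*=\theta_*\sigma_L^2$. Then
\begin{align*}
J_n(t_n)=\max_{0\le\theta\le\theta_*}\{\theta y-\theta^2\sigma_L^2/2\}.
\end{align*}
For the upper bounds on the probabilities, use Chernoff's bound and \eqref{eq:laplace}. In (i), take $\theta=(1-\eps)\min\{y/\sigma_L^2,\theta_*\}$ and let $\eps\downarrow0$. In (ii), take $\theta=-y/\sigma_L^2$, which tends to zero because $y=o(n)$.

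For the lower bounds we use the entropy inequality: for any configuration $X'$ and event $\mathcal E$,
\begin{align}\label{eq:entropy}
-\log\PP_0(\mathcal E)\le\frac{\Ent(X')+\log2}{\PP(X'\in\mathcal E)}.
\end{align}
Let $\theta$ be admissible with $\theta^2\sigma_L^2\to\infty$, and let $X$ have law $\PP_\theta$. By \eqref{eq:deriv},
\begin{align*}
\Ent(X)=\theta\Psi'(\theta)-\Psi(\theta)\sim\theta^2\sigma_L^2/2.
\end{align*}
For small fixed $\eps>0$, the sequences $(1\pm\eps)\theta$ are admissible, so
\begin{align*}
\log\E\,e^{\pm\eps\theta(\CC(X)-\E_0\CC-\theta\sigma_L^2)}=(\eps^2/2+o(1))\,\theta^2\sigma_L^2.
\end{align*}
By Markov's inequality, $(\CC(X)-\E_0\CC)/(\theta\sigma_L^2)\to1$ in probability. Taking $X'=X$ and $\theta=-(1+\eps)y/\sigma_L^2$ in \eqref{eq:entropy} completes the proof of (ii).

For (i), pass to a subsequence along which $y/y_*$ converges in $[0,\infty]$. If the limit is less than one, take $\theta=(1+\eps)y/\sigma_L^2$ and argue in the same way. Otherwise put
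\begin{align*}
\theta=(1-\eps)\theta_*,\qquad y'=(1+\eps)y-\theta\sigma_L^2,\qquad\alpha^2=4\theta_*y'/n.
\end{align*}
For large $n$ we have $\eps y\le y'\le2y$. Since $cy_*\le y=o(nL^2)$, Lemma~\ref{lem:wave} applies. It gives a configuration $X'$ such that $\CC(X')\ge\E_0\CC+y$ with probability tending to one, and
\begin{align*}
\Ent(X')\sim\theta^2\sigma_L^2/2+\theta_*y'=(1+O(\eps))J_n(t_n).
\end{align*}
Apply \eqref{eq:entropy} and let $\eps\downarrow0$.
\end{proof}

\section{Dimensions three and four}\label{sec:low}

In these dimensions the linear part of the potential dominates the replacement cost, so the stability estimates are not needed.

\begin{lemma}\label{lem:low}
Let $d\in\{3,4\}$. For every admissible $\theta$,
\begin{align*}
\Psi'(\theta)=(1+o(1))\,2n\theta\,\mathcal G(\theta),\qquad\mathcal G(\theta):=\frac1n\sum_{\xi\in\omega\Z^d\setminus\{0\}}\frac{e^{-8|\xi|^2}}{|\xi|^2(|\xi|^2-2\theta)}.
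\end{align*}
\end{lemma}

\begin{proof}
Write $O(1)$ for random variables bounded in every $L^k$. By Corollary~\ref{cor:replace}, Lemmas~\ref{lem:tame} and~\ref{lem:tilt}, and \eqref{eq:eval},
\begin{align*}
\Delta_Z=2\sum_{j\ne I}\bigl[G_2(X_I-Z_j)-G_2(Y_I-Z_j)\bigr]+O(1).
\end{align*}
The same holds for $\Delta_X$, with $X_j$ in place of $Z_j$. Given $(X,I,Y_I)$, each $Z_j$ with $j\ne I$ equals $X_j$ with probability $1/2$ and is uniform otherwise. Hence
\begin{align*}
\E[\Delta_Z\mid X,I,Y_I]=\Delta_X/2+O(1).
\end{align*}
Put $U=G_2*\nu_X$ and $s=\|U\|_2$, and choose $y'$ uniformly in the cell of $X_I$. Then $\Delta_X=2U(y')-2U(Y_I)+O(1)$, so $\E\Delta_X^2=8s^2+O(1+s)$.

Apply Lemma~\ref{lem:loop} with $h=G_2$. Here $\E\Gamma=\int\nabla F_2\cdot\nabla G_2=\mathcal G(\theta)$, so the identity for $k=2$ and \eqref{eq:NF} give $s^2=\mathcal G(\theta)+O(s)$. The bound for $k=4$ and the first estimate in \eqref{eq:F} give $\|U\|_4\le C\Lambda$, whence $\theta^2\E\Delta_X^4\le C$. Now \eqref{eq:exchange} yields
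\begin{align*}
\Psi'(\theta)=n\theta\bigl(2s^2+O(1+s)\bigr).
\end{align*}
Since $\mathcal G(\theta)\to\infty$ for $d\le4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Only $d=3,4$ remain. Compare $\mathcal G$ with an integral. For $d=4$ this gives $\mathcal G(\theta)\sim(\log\Lambda)/(8\pi^2)$. For $d=3$ it gives $\mathcal G(\theta)\asymp\Lambda$, and $\mathcal G(\theta)\sim1/(4\pi\sqrt{2|\theta|})$ when $\theta L^2\to-\infty$. Integrating Lemma~\ref{lem:low}, we obtain, for admissible $\theta$,
\begin{align*}
\Psi(\theta)&\sim\frac{n\theta^2\log\Lambda}{8\pi^2}&&(d=4),\\
\Psi(\theta)&\sim\frac{n|2\theta|^{3/2}}{12\pi}&&(d=3,\ \theta L^2\to-\infty),\\
\Psi(\theta)&=O(1)&&(d=3,\ \theta\ge0).
\end{align*}
Put $y=nL^2t$.

\emph{Upper tails.} For $d=4$ and $\theta\ge0$, Lemma~\ref{lem:low} and \eqref{eq:var} show that \eqref{eq:deriv} holds. The proof of Theorem~\ref{thm:tails}(i) then applies unchanged. For $d=3$ we have $\theta_*y=2\pi^2nt\to\infty$. Chernoff's bound with $\theta=(1-\eps)\theta_*$ gives one inequality. For the other, use \eqref{eq:entropy} and Lemma~\ref{lem:wave} with $\theta=0$ and $y'=(1+\eps)y$, noting that $\sigma_L=o(y)$.

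\emph{Lower tails.} Choose
\begin{align*}
\beta=\frac{8\pi^2y^2}{n^2}\quad(d=3),\qquad\beta=\frac{8\pi^2y}{n\log(n/y)}\quad(d=4).
\end{align*}
Then $\beta\to0$ and $\beta y\to\infty$. For $d=3$ we have $\beta L^2\to\infty$. For $d=4$ we have $\log\Lambda\sim\frac12\log(n/y)$ at $\theta=-\beta$. Thus, for each fixed $x>0$,
\begin{align*}
\frac{\Psi(-x\beta)}{\beta y}\longrightarrow\tfrac23x^{3/2}\quad(d=3),\qquad\frac{\Psi(-x\beta)}{\beta y}\longrightarrow\tfrac12x^2\quad(d=4).
\end{align*}
Both limits are strictly convex and have derivative one at $x=1$. Chernoff's bound at $-\beta$ and the tilting argument at $-(1+\eps)\beta$, as in the proof of Theorem~\ref{thm:tails}(ii), give
\begin{align*}
-\log\PP_0(\CC\le\E_0\CC-y)\sim\beta y/3\quad(d=3),\qquad-\log\PP_0(\CC\le\E_0\CC-y)\sim\beta y/2\quad(d=4).
\end{align*}
Substituting $y=nL^2t$ gives the entries of the table.
\end{proof}

\appendix
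\section{The displacement estimate}\label{app:length}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
Put $\mathcal E=\nabla G_2*\nu$ and $h=\phi-w\ge0$. Changing $\nu$ by total variation at most two changes $\mathcal E$ by at most $C$. After enlarging $K$, it therefore suffices to treat $\nu'=\nu$.

For $x=y+b(y)/2$ we have $\phi(x)\ge\phi(y)+\frac34|b(y)|^2$ and $w(x)\le\phi(y)+\frac14|b(y)|^2$. Hence
\begin{align}\label{eq:hb}
|b(y)|^2\le2h\bigl(y+b(y)/2\bigr).
\end{align}
For large $K$, the bound $h\le\ell^2$ thus implies $|b|\le2\ell$.

Suppose that $h\le\ell^2$ fails along a sequence of tori and measures with $K\to\infty$, say at points $x$. Let $z$ maximize $\sqrt h-\rho(\cdot,x)^{1/4}$, and put $M=\sqrt{h(z)}$. Translate so that $z=0$. Since $\rho^{1/4}$ is a metric,
\begin{align}\label{eq:blow}
\sqrt h\le M+\rho^{1/4},\qquad K(1+|\mathcal E|)\le M+\rho^{1/4}.
\end{align}
In particular $M\to\infty$, and \eqref{eq:hb} gives $|b|\le2(M+\rho^{1/4})$.

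\emph{Blow-up.} Along a subsequence, the semiconvex functions $M^{-2}(\phi(M\cdot)-\phi(0))$ converge locally uniformly on $\R^d$ to a Lipschitz function $\phi_\infty$. Their gradients converge almost everywhere. The functions $w$, rescaled in the same way, converge to
\begin{align*}
w_\infty(x)=\min_y\{\phi_\infty(y)+|x-y|^2\}.
\end{align*}
By \eqref{eq:blow}, $h_\infty=\phi_\infty-w_\infty$ satisfies $h_\infty\le1=h_\infty(0)$.

The function $\psi=\frac12(|y|^2+\phi_\infty)$ is convex, and its Legendre transform is $\psi^*=\frac12(|x|^2-w_\infty)$. Let $f\in C_c^\infty(\R^d)$. Since $P_4*\nu=1-\dv\mathcal E$, we have, with the Euclidean heat kernel,
\begin{align*}
\int(P_{4/M^2}*f)\Bigl(\frac{T(My)}M\Bigr)\dd y=\int f+\int\nabla f(y)\cdot\frac{\mathcal E(My)}M\dd y.
\end{align*}
By \eqref{eq:blow} and dominated convergence, $\int f(\nabla\psi)=\int f$. So $\nabla\psi$ preserves Lebesgue measure, and so does its almost everywhere inverse $\nabla\psi^*$.

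\emph{The limit is affine.} We use McCann's theorem \cite[Theorem~4.4]{McC97}: if the gradient of a convex function $\psi$ pushes one integrable density $\varrho$ to another, $\varrho'$, then $\varrho=\varrho'(\nabla\psi)\det D^2\psi$ holds $\varrho$-almost everywhere. Applied to balls and their preimages, it shows that the pointwise Hessians of $\psi$ and $\psi^*$ have determinant one almost everywhere. By the arithmetic--geometric mean inequality, $\Delta\psi\ge d$ and $\Delta\psi^*\ge d$ as measures. Thus $\phi_\infty$ and $-w_\infty$ are subharmonic.

Their sum $h_\infty$ attains its maximum, so it is identically one. Then $\phi_\infty$ is harmonic and Lipschitz, and so $\phi_\infty(y)=2e\cdot y$ for some vector $e$. This gives $h_\infty=|e|^2$, hence $|e|=1$.

\emph{Contradiction.} Fix $A\ge8$ and put $R=AM$. For large $M$ we have $|b|\le(R+\rho)/2$. Expand $\int\nabla G_R\dd\nu=\int\nabla G_R(y+b(y))\dd y$ to first order in $b$. Using \eqref{eq:G} and \eqref{eq:blow}, we find
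\begin{align*}
|P_{R^2}*b(0)|&\le|P_{R^2-4}*\mathcal E(0)|+C\int_\T\frac{|b|^2}{(R+\rho)^{d+1}}\\
&\le\frac CK(M+R^{1/4})+C\Bigl(\frac{M^2}R+R^{-1/2}\Bigr).
\end{align*}
Dividing by $M$ and passing to the limit gives $|e|\le C/A$. For large $A$ this contradicts $|e|=1$.
\end{proof}

\bigskip
\noindent\textbf{Correction to Lemma~\ref{lem:apriori}.} As printed, the lemma overstates the case $d=3$. Its correct statement is \eqref{eq:start}: the field $\Lambda^{-a_d}b$ is tame, where $a_d=\max\{2/3,\,d/(d+2)\}$. The proof of this statement is complete at the sentence ``We have shown that $\Lambda^{-2/3}b$ is tame.'' The attempted improvement for $d=3$ that follows that sentence should be disregarded. Only \eqref{eq:start} is used in the paper, so no other statement is affected.

\end{document}
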